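\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}

\begin{document}
\title{Brittle Depinning and the Pinning Frequency of a Metastable Flux-Line Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We have derived the relation between the pinning frequency $\omega_p$ and the DC critical current density $j_c$ of a flux-line lattice, keeping the self-field of the transport current. The usual washboard estimate $\omega_w\propto j_c$ equals $\omega_p$ if the pinning force never decreases with displacement. If the force drops, as in a metastable state that anneals when it moves, depinning is instead governed by an energy, like fracture. For the washboard itself we prove the sharp bound $\omega_w^2\le2\omega_p\omega_S$ in any convex cross section, where $\omega_S$ is a flux diffusion frequency of the sample. For platelets with a general force peak we obtain the critical current from upper and lower bounds that merge at large width. For a sinusoidal peak and weak residual pinning they give $\omega_w=(\omega_p\omega_S)^{1/2}$. Applied to field cooled 2H-NbSe$_2$, this reduces the overestimate of $j_c$ from a factor of 27--48 to a factor of 2--4, with no fitted parameter.
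\end{abstract}
\maketitle

A type II superconductor carries current without loss only while its flux-line lattice (FLL) is held by disorder. Two measures of this pinning are in common use. One is the DC critical current density $j_c$. The other is the frequency $\omega_p=\kappa_p/\eta$ at which the small-signal response turns from elastic to viscous, where $\kappa_p$ is the pinning stiffness and $\eta$ the viscosity \cite{gr}. They are usually linked through a washboard potential of period $r_p$, which is taken to imply that $\omega_p$ equals
\begin{equation}
\label{eq:ww}
\omega_w\equiv\frac{2\pi\Phi_0j_c}{\eta r_p},
\end{equation}
with $\Phi_0$ the flux quantum. Henderson, Andrei, Higgins and Bhattacharya \cite{hahb} confirmed this in the ordered FLL of 2H-NbSe$_2$. In the metastable field cooled state, which anneals when it is driven \cite{hnd}, they measured $\omega_p=125$~MHz while $\omega_w$ was only 2.6--4.7~MHz. They concluded that the single-particle description fails, and suggested flow in channels as the cause. Later work has followed the annealing in time \cite{xiao} and shown that disorder is injected at the sample edges \cite{paltiel}. Surface pinning has been proposed as the origin of the AC response \cite{lutke}. In strong pinning theory \cite{willa}, $\kappa_p$ and $j_c$ are given by the jumps in the force and in the energy of a defect, so that (\ref{eq:ww}) is replaced by another relation between local material constants.

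In this Letter we show that for a metastable FLL no such local relation need exist. Equation (\ref{eq:ww}) assumes that the whole cross section reaches its maximum pinning force at the same time. But a stiffly pinned FLL screens the transport current, so the edges are loaded first. If the pinning force there stays at its maximum, the interior catches up and (\ref{eq:ww}) holds. If it drops, the edges shed their load onto their neighbors and a front runs through the sample, as a crack does in a brittle solid. We prove that the washboard model itself must violate (\ref{eq:ww}) when $\omega_p$ is large. We then derive the law that replaces it in a platelet, Eq.~(\ref{eq:main}), with explicit error bounds. This law removes most, though not all, of the discrepancy in $j_c$ found in \cite{hahb}.

Several ingredients are known from other problems. The self-field limits the current of a long Josephson junction \cite{os}. A barrier fixed at the edge of a strip gives a critical current proportional to the square root of the width \cite{edge}, and has been combined with bulk pinning in \cite{elis}. The energy criterion for cracks is due to Griffith, and its version for friction that weakens with slip to Palmer and Rice \cite{griffith}. To our knowledge these ideas have not been used to relate $\omega_p$ to $j_c$, and the law (\ref{eq:main}) and its bounds are new.

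We consider a long sample carrying a current $I(t)$ along $y$, in an induction $B$ along $z$. Its cross section $\Omega$, in the plane ${\bf r}=(x,z)$, has area $S$. The displacement $u({\bf r},t)$ of the flux-lines along $x$ obeys
\begin{equation}
\label{eq:motion}
\eta\dot u+\Phi_0J(u)=\Phi_0\,j({\bf r},t).
\end{equation}
Here $\Phi_0J(u)$ is the pinning force on first displacement from the prepared state. We assume $J(0)=0$, $\Phi_0J'(0)=\kappa_p$, and $|J'|\le L$ for some constant $L$. The supremum of $J$ is $j_m$, and $U(u)=B\int_0^uJ\,du'$ is the work done against pinning per unit volume. Flux conservation changes the vector potential by $-Bu$, so Amp\`ere's law gives
\begin{equation}
\label{eq:amp}
Bu({\bf r})=c+\frac{\mu_0}{2\pi}\int j({\bf r}')\ln|{\bf r}-{\bf r}'|\,d^2r',
\end{equation}
where $c(t)$ is fixed by $\int j=I$. This defines $u$ in the whole plane, with $B\nabla^2u=\mu_0j$. These are Campbell's equations \cite{campbell}. They assume a self-field small compared with $B$, and they neglect the London depth, edge barriers and creep. The screening length $\lambda_C$ and the flux diffusion frequency $\omega_S$ are defined by
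\begin{equation}
\label{eq:ws}
\lambda_C^2=\frac{\rho_f}{\mu_0\omega_p},\qquad
\omega_S=\frac{8\pi\rho_f}{\mu_0S},
\end{equation}
where $\rho_f=B\Phi_0/\eta$ is the flux flow resistivity. The FLL starts at $u=0$, and $I(t)$ is raised monotonically from zero to a final value $I$. Within derivations we set $\mu_0=B=1$.

The equations have a no-passing property like that of \cite{middleton}. Let $v$ obey (\ref{eq:amp}) with a total current never smaller than that of $u$, and obey (\ref{eq:motion}) with $\ge$ in place of the equality. Put $w=u-v$ and $w_+=\max(w,0)$. Subtracting the equations, multiplying by $w_+$ and integrating gives
\begin{equation}
\label{eq:comp}
\frac{\eta}{2\Phi_0}\frac{d}{dt}\int_\Omega w_+^2\le-\int|\nabla w_+|^2+L\int_\Omega w_+^2 .
\end{equation}
There is no boundary term, because at large $r$ either $w<0$, or $w$ is bounded and $\nabla w=O(r^{-2})$. Hence $u\le v$ in $\Omega$ at all times if this holds initially. The maximum principle extends the inequality to the exterior.

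Comparing $u$ with its own time translate shows that $\dot u\ge0$. Thus $j\ge J(u)$, and the force on reversal of the motion is never needed. Being monotonic, $u$ either grows without bound, so that flux flows across the sample, or tends to a static solution with $j=J(u)$. Any nonnegative static solution bounds the motion at all smaller currents. There is therefore a sharp threshold $I_c\equiv j_cS$, independent of the ramp.

We first consider a stable state, for which $J$ rises to $j_m$ and never decreases. Take a uniform $j<j_m$, and let $v$ be given by (\ref{eq:amp}) with $c$ so large that $v\ge0$ and $J(v)\ge j$ throughout $\Omega$. Then $v$ bounds the motion. No static solution exists for $I>j_mS$, so $j_c=j_m$ for every size and shape. This is (\ref{eq:ww}), with $r_p/2\pi=\Phi_0j_m/\kappa_p$ the displacement at which the initial slope extrapolates to the maximum force.

The washboard force, $J=j_m\sin(2\pi u/r_p)$, is not of this kind. Its work $U$ lies between 0 and $\Gamma=Bj_mr_p/\pi$, and
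\begin{equation}
\label{eq:dict}
\frac{\omega_w}{\omega_p}=\frac{j_c}{j_m},\qquad
\frac{4\pi\Gamma}{\mu_0Sj_m^2}=\frac{8\pi\lambda_C^2}{S}=\frac{\omega_S}{\omega_p}.
\end{equation}
To bound $j_c$ we use a virial identity of the Bennett--Pohozaev type \cite{virial}. Let $q$ be any current density and $u_q$ its potential (\ref{eq:amp}). Differentiating (\ref{eq:amp}) and symmetrizing in ${\bf r}$ and ${\bf r}'$ gives
\begin{equation}
\label{eq:vir}
4\pi\int q\,x\,\partial_xu_q=\iint q({\bf r})q({\bf r}')\cos^2\theta ,
\end{equation}
where $\theta$ is the angle between ${\bf r}-{\bf r}'$ and the $x$ axis. The same identity holds for $z$ with $\sin^2\theta$. For a static solution, $j\nabla u=\nabla U$, and the sum of the two identities is
\begin{equation}
\label{eq:poh}
\frac{I^2}{4\pi}=\int_\Omega{\bf r}\cdot\nabla U=\oint U\,{\bf r}\cdot\hat{\bf n}\,dl-2\int_\Omega U ,
\end{equation}
with $\hat{\bf n}$ the outward normal. If $\Omega$ is convex, or merely star-shaped, the origin can be chosen so that ${\bf r}\cdot\hat{\bf n}\ge0$. Since $\oint{\bf r}\cdot\hat{\bf n}\,dl=2S$, we obtain
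\begin{equation}
\label{eq:univ}
I_c^2\le\frac{8\pi S\Gamma}{\mu_0},\qquad\mbox{that is,}\qquad
\omega_w^2\le2\omega_p\omega_S .
\end{equation}
The washboard model is thus incompatible with $\omega_p=\omega_w$ as soon as $\omega_p>2\omega_S$.

The constant in (\ref{eq:univ}) cannot be improved. In a disk, fix a boundary value $u_1<r_p/2$. The constants 0 and $u_1$ are a subsolution and a supersolution of $\nabla^2u=J(u)$, so a radial static solution lies between them. In this range $U\le mJ$ with $m=(r_p/2\pi)\tan(\pi u_1/r_p)$. Equation (\ref{eq:poh}) then gives $I^2/4\pi\ge2SU(u_1)-2mI$. Letting $S\to\infty$ and then $u_1\to r_p/2$ saturates (\ref{eq:univ}).

We now turn to a metastable state in a platelet, $|x|<W/2$, $|z|<d/2$. We let $J\ge0$ have any shape up to an annealing displacement $u_a$, beyond which it equals the value $j_o$ of the annealed FLL. Now $\Gamma\equiv U(u_a)$ is the work needed to anneal a unit volume. Define
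\begin{equation}
I_o=j_oS,\qquad I_\Gamma=(4\pi S\Gamma/\mu_0)^{1/2},
\end{equation}
and $I_N(s)=I_o(1-s^2)^{1/2}$. Our main result is that the critical current of a wide platelet is
\begin{equation}
\label{eq:main}
I_*=\max_{0\le s\le1}\left[I_o\sqrt{1-s^2}+I_\Gamma\sqrt s\,\right].
\end{equation}
Here $s$ is the fraction of the width that has not yet annealed. The first term is the critical state current of Norris \cite{norris}, and the second is the extra current that the two annealing fronts can hold back. More precisely, if $s_*$ is the maximizing value, then for all $W$ and $d$
\begin{gather}
I_c\le\max_s\left[I_N(s)+(sI_\Gamma^2+\Delta_+^2)^{1/2}\right]\le I_*+\Delta_+,
\label{eq:up}\\
I_c\ge I_*-\Delta_- ,
\label{eq:low}
\end{gather}
where
\begin{align*}
\Delta_+^2&=\frac{\pi}{2}\,j_md^2\,(I_c+3I_o),\\
\Delta_-^2&=\frac{4\pi Bu_a}{\mu_0}\,I_c+\left(\frac{8d}{s_*W}\right)^{1/2}I_c^2 .
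\end{align*}
The uniform current argument used for the stable state also gives $I_c\ge I_o\ge I_*(1-\sqrt{s_*})$, which covers small $s_*$. Since $I_*\ge I_\Gamma\propto W^{1/2}$, it follows that $I_c/I_*\to1$ as $W\to\infty$ at fixed $d$, $u_a$, $j_m$ and $\Gamma$, uniformly in $j_o$. The sample need not be thin compared with $\lambda_C$. Note that the peak force $j_m$ does not appear in (\ref{eq:main}).

Both bounds use the fact that $u$ is even in $x$ and $z$ and increases with $|x|$ and $|z|$. To see this, take $w=u(2h-x,z)-u(x,z)$ in the half plane $x>h\ge0$. It vanishes on the boundary and at infinity. If a point of the half plane is in $\Omega$, so is its mirror image, and both obey (\ref{eq:motion}). At all other points $\nabla^2w\ge0$, because $j\ge0$. Hence (\ref{eq:comp}) holds in the half plane, and $w\le0$. The other three directions are treated in the same way.

We also need the unit sheet current $\nu_\sigma=\pi^{-1}(b_\sigma^2-x^2)^{-1/2}$ on the segment $z=0$, $|x|<b_\sigma\equiv\sigma W/2$. Its logarithmic potential is $\ln(b_\sigma/2)+g_\sigma$, where
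\begin{equation}
\label{eq:green}
\cosh g_\sigma=(r_++r_-)/2b_\sigma
\end{equation}
and $r_\pm$ are the distances to the ends of the segment. The function $g_\sigma$ vanishes on the segment and increases with $|x|$ and $|z|$. The Norris sheet current is the superposition
\begin{equation}
\label{eq:norris}
N_s(x)=-\int_s^1I_N'(\sigma)\,\nu_\sigma(x)\,d\sigma .
\end{equation}
Its total is $I_N(s)$. Direct integration shows that $N_s=j_od$ for $b_s<|x|<W/2$, and that $0\le N_s\le j_od$ for $|x|<b_s$.

To prove (\ref{eq:up}), take the static solution reached at $I<I_c$. Choose $s$ so that $u(b_s,0)=u_a$. If $u<u_a$ on the whole midplane, set $s=1$. If $u\ge u_a$ on all of it, then $I=I_o$ and there is nothing to prove. Spread the Norris current over the thickness, $n=N_s/d$, and put $q=j-n$. Then $q$ vanishes outside the core $C$, the part of $\Omega$ with $|x|<b_s$. The quantities $j$, $n$, $x\partial_xu$ and $x\partial_xu_n$ are all nonnegative. Writing $\cos^2\theta=1-\sin^2\theta$ in (\ref{eq:vir}) and dropping the negative cross terms, we find
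\begin{align}
[I-I_N(s)]^2\le{}&4\pi\int_Cx\,\partial_xU+4\pi\int_Cn\,x\,\partial_xu_n\nonumber\\
&+\iint(jj'+nn')\sin^2\theta ,
\label{eq:three}
\end{align}
where $j'$ and $n'$ are evaluated at ${\bf r}'$.

Integration by parts bounds the first integral by $2b_s\int U(u(b_s,z))\,dz$, and on this line $U=\Gamma+j_o(u-u_a)$. For $z>0$, (\ref{eq:amp}) gives $\partial_zu\le j_m(z+d/2)/2$, so the thickness average of $u(b_s,z)-u_a$ is at most $j_md^2/12$. (Where $u<u_a$ we simply use $U\le\Gamma$.) The first term of (\ref{eq:three}) is therefore at most $sI_\Gamma^2+(\pi/3)j_md^2I_o$.

In the second term, $u_n$ is the average over $z'$ of $\chi(x,z-z')$, where $\chi$ is the potential of the sheet $N_s$. This potential takes its minimum on the whole segment $|x|\le b_s$, $z=0$, and $|\partial_z\chi|\le j_od/2$. The mean of $|z-z'|$ is $d/3$, so the thickness average of $u_n(b_s,z)-u_n(0,z)$ is at most $j_od^2/6$. With $n\le j_o$ and $|x|\le W/2$, the second term is at most $(2\pi/3)j_od^2I_o$.

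Finally, $\int_\Omega\sin^2\theta\,d^2r'\le\pi\int|z-z'|\,dz'\le\pi d^2/2$. The third term is thus at most $(\pi/2)d^2(j_mI+j_oI_o)$. Adding the three estimates and using $j_o\le j_m$ gives $[I-I_N(s)]^2\le sI_\Gamma^2+\Delta_+^2$, which proves (\ref{eq:up}).

To prove (\ref{eq:low}), we show that an energy barrier stops the fronts. Fix $I$ with $I_o<I<I_*$. Let
\[
M[k]=-\frac1{4\pi}\iint k({\bf r})k({\bf r}')\ln|{\bf r}-{\bf r}'|
\]
be the magnetic energy of a current $k$. For a potential $v$ whose current $j_v=\nabla^2v$ has total $I$, define
\begin{equation}
\label{eq:G}
G[v]=\int_\Omega U(v)+E[v],\quad E[v]=-\int j_vv-M[j_v].
\end{equation}
Any other current $k$ with total $I$ satisfies
\begin{equation}
\label{eq:dual}
E[v]\ge-\int kv-M[k],
\end{equation}
because the difference of the two sides is $M[k-j_v]$, the field energy of a current with zero total. Choosing for $k$ the current of a second potential $\tilde v$ gives
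\begin{equation}
\label{eq:conv}
E[\tilde v]-E[v]\le-\int j_{\tilde v}\,(\tilde v-v).
\end{equation}

The sheet current with fronts at $\pm b_s$ is $K_s=N_s+[I-I_N(s)]\nu_s$. It is a positive superposition of the $\nu_\sigma$, in which those of width up to $\sigma\ge s$ carry a total current $I-I_N(\sigma)$. The mutual integral $\iint\nu_\sigma\nu_{\sigma'}\ln|x-x'|$ equals $\ln[\max(\sigma,\sigma')W/4]$. The front energy $F(s)\equiv(1-s)S\Gamma-M[K_s]$ is therefore given by
\begin{equation}
\label{eq:F}
4\pi F(s)=I^2\ln\frac W4+\int_s^1\!\left\{I_\Gamma^2-\frac{[I-I_N(\sigma)]^2}{\sigma}\right\}d\sigma .
\end{equation}

Let $\psi$ be the potential of $K_{s_*}$, normalized to vanish on the segment $|x|\le b_{s_*}$, $z=0$. Moving from $(x,0)$ to $(x,z)$ increases the right side of (\ref{eq:green}) by at most $|z|/b_\sigma$. By the concavity of the inverse of $\cosh$, it increases $g_\sigma$ by at most $(2|z|/b_\sigma)^{1/2}$. Inside $\Omega$, therefore,
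\begin{equation}
\label{eq:eps}
\psi(x,z)-\psi(x,0)\le\epsilon\equiv\frac{I}{2\pi}\left(\frac{2d}{s_*W}\right)^{1/2}.
\end{equation}
We follow the function $v(t)=\max[u(t),\psi-\epsilon]$. It is subharmonic, so it is the potential of a nonnegative current, and the total of this current is $I$. It increases with $|x|$, $|z|$ and $t$.

The energy $G[v(t)]$ never increases. Indeed, let $v$ and $\tilde v$ refer to times $t<\tilde t$. The difference $\tilde v-v\ge0$ vanishes outside the open set where $u(\tilde t\,)>\psi-\epsilon$. In that set $j_{\tilde v}$ is the physical current, which is at least $J(\tilde v)$ in $\Omega$. By (\ref{eq:conv}), $G[\tilde v]-G[v]\le(L/2)\int_\Omega(\tilde v-v)^2$. Summed over a partition of a time interval, the right side tends to zero as the partition is refined.

Initially $v=(\psi-\epsilon)_+$, and (\ref{eq:conv}) gives
\[
E[v]\le E[\psi-\epsilon]=\epsilon I-\int K_{s_*}\psi-M[K_{s_*}].
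\]
By (\ref{eq:eps}), $v\le\psi(x,0)$ in $\Omega$, and in particular $v=0$ for $|x|\le b_{s_*}$. Since $U(v)\le\Gamma+j_ov$, we have $\int_\Omega U\le(1-s_*)S\Gamma+\int K_{s_*}\psi$. Hence at all times
\begin{equation}
\label{eq:Gup}
G[v(t)]\le F(s_*)+\epsilon I .
\end{equation}

Suppose now that $v(b_s,0)$ reaches $u_a$, for some $0<s<s_*$. At that moment we use in (\ref{eq:dual}) the current $k$ that equals $j_o$ in the part of $\Omega$ with $|x|>b_s$, and equals the sheet $K_s$ on the segment $|x|<b_s$. Its projection on the $x$ axis is $K_s$, and $|{\bf r}-{\bf r}'|\ge|x-x'|$, so $M[k]\le M[K_s]$. In the outer part $v\ge u_a$, so that $U-j_ov=\Gamma-j_ou_a$. On the segment $v\le u_a$, and $U\ge0$ everywhere. It follows that
\begin{equation}
\label{eq:Glow}
G[v]\ge F(s)-u_aI .
\end{equation}

To compare (\ref{eq:Gup}) with (\ref{eq:Glow}), put $P=I_\Gamma\sqrt{s_*}$ and $p=1-(I_*-I)/P$, which lies between 0 and 1. Choose $s=p^2s_*$. For $\sigma\le s_*$ we have $0\le I-I_N(\sigma)\le pP$, so (\ref{eq:F}) gives
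\begin{align}
4\pi[F(s)-F(s_*)]&\ge P^2(1-p^2+2p^2\ln p)\nonumber\\
&\ge P^2(1-p)^2=(I_*-I)^2 ,
\end{align}
where we used $1-p+p\ln p\ge0$. If $(I_*-I)^2>4\pi I(u_a+\epsilon)$, then (\ref{eq:Gup}) and (\ref{eq:Glow}) contradict each other. In that case $u<u_a$ on the segment $|x|\le b_s$ at all times. Averaging (\ref{eq:amp}) with the weight $\nu_s$, whose potential is bounded below, then bounds $c(t)$ from above. Since $j\ge0$, this bounds $u$ throughout $\Omega$, so $I\le I_c$. The displayed condition must therefore fail for every $I$ between $I_c$ and $I_*$, which proves (\ref{eq:low}).

To interpret the measurements of \cite{hahb}, we keep their washboard force until it has passed its maximum and fallen to $j_o$, and hold it constant afterwards. For $j_o\ll j_m$ this gives $u_a\simeq r_p/2$ and $\Gamma\simeq Bj_mr_p/\pi$. When $I_o\ll I_\Gamma$, (\ref{eq:main}) reduces to $I_*\simeq I_\Gamma+I_o^2/I_\Gamma$. Keeping the first term and using (\ref{eq:dict}), we obtain
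\begin{equation}
\label{eq:mean}
j_c=j_m\left(\frac{8\pi\lambda_C^2}{S}\right)^{1/2},\qquad
\omega_w=\sqrt{\omega_p\omega_S}\,.
\end{equation}
The washboard estimate is thus the geometric mean of the pinning frequency and a frequency that does not depend on pinning at all. In the opposite limit of very large $S$, (\ref{eq:main}) gives $j_c\to j_o$, however large $\omega_p$ may be.

\begin{table}[t]
\caption{Critical current densities (A/cm$^2$) implied by $\omega_p=125$~MHz in the field cooled state at 3~K and 0.5~T. Equation (\ref{eq:ww}) predicts $j_c=j_m$. The bounds are (\ref{eq:up}) and (\ref{eq:low}). The measured value is 350~A/cm$^2$ \cite{hahb}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$r_p$ (nm)&$\omega_w$ (MHz)&Eq.~(\ref{eq:ww})&Eq.~(\ref{eq:main})&Bounds\\
\hline
64&2.6&16800&1320&790--1420\\
36&4.7&9300&730&440--800
\end{tabular}
\end{ruledtabular}
\end{table}

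All inputs for Table~\ref{tab} are taken from \cite{hahb}. The first row sets $r_p$ equal to the flux-line spacing. The second uses the period equivalent to their estimate based on the core size. In each case $j_m$ follows from the quoted ratio $\omega_p/\omega_w$ and the measured $j_c$. (The quoted frequencies give 48 for the first ratio, which is reported there as 45.) We use the dimensions of their sample 2, $W=4$~mm and $d=25~\mu$m, and $j_o=70$~A/cm$^2$, which affects $I_*$ by at most 1\%. Then $\lambda_C=4.9~\mu$m and $\omega_S=0.76$~MHz. The field cooled state has $\omega_p/\omega_S\simeq160$, far inside the range where (\ref{eq:univ}) rules out (\ref{eq:ww}). The ordered state, with $\omega_p\sim1$~MHz, does not.

Equation (\ref{eq:ww}) overestimates $j_c$ by factors of 48 and 27, and (\ref{eq:main}) by 3.8 and 2.1. Put differently, (\ref{eq:ww}) can fit the data only with $r_p=1.3$~nm, far below the coherence length of about 10~nm, whereas (\ref{eq:main}) requires $r_p\simeq16$~nm. Two other observations of \cite{hahb} are also accounted for qualitatively. First, $j_c$ and $\omega_p$ depend differently on temperature, as they should if $j_c\propto r_p\kappa_p^{1/2}$. Second, the discrepancy is much smaller where the disordered state is stable. There the FLL does not anneal, $J$ need not drop, and $j_c=j_m$.

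The agreement is not complete. Because $\omega_p\propto j_c^2$ in (\ref{eq:mean}), the remaining factors become 14 and 4 if one predicts $\omega_p$ from $j_c$. The DC measurement may also have been made on a crystal of another size, and a width of 1~mm would double the predicted $j_c$. The assumption that the stiff pinning is lost within one period is that of the washboard, and has not been measured. A longer annealing distance would increase $\Gamma$ and weaken the effect. Lastly, our proofs concern motion that is independent of $y$. Where $J$ decreases, the front may break up into the channels discussed in \cite{hahb,hnd,xiao}. We expect this to lower the threshold further, but have not shown it.

The mechanism can be tested by cutting one crystal into strips of different widths. As long as $j_o\ll j_c\ll j_m$, the field cooled $j_c$ should vary as $W^{-1/2}$, while $\omega_p$ and the bulk $j_c$ of the ordered state stay fixed. No relation between local material constants allows this.

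In summary, the proportionality between $\omega_p$ and $j_c$ holds for a FLL whose pinning does not weaken with displacement. When the pinning does weaken and the current is screened, it fails even in a single-particle model. The critical current then measures the work needed to anneal the FLL, according to (\ref{eq:main}), and depends on the size of the sample. A large ratio $\omega_p/\omega_w$ is therefore not by itself evidence against the single-particle description of a metastable FLL.

\begin{thebibliography}{99}
\bibitem{gr} J.I. Gittleman and B. Rosenblum, Phys. Rev. Lett. {\bf 16}, 734 (1966); M.W. Coffey and J.R. Clem, {\it ibid.} {\bf 67}, 386 (1991).
\bibitem{hahb} W. Henderson, E.Y. Andrei, M.J. Higgins, and S. Bhattacharya, {\it AC Dynamics and Metastability of a Flux-Line Lattice}, arXiv preprint (March 1997); see also Phys. Rev. Lett. {\bf 80}, 381 (1998). Numbers are quoted from the preprint.
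\bibitem{hnd} W. Henderson, E.Y. Andrei, M.J. Higgins, and S. Bhattacharya, Phys. Rev. Lett. {\bf 77}, 2077 (1996).
\bibitem{xiao} Z.L. Xiao, E.Y. Andrei, and M.J. Higgins, Phys. Rev. Lett. {\bf 83}, 1664 (1999); Z.L. Xiao {\it et al.}, {\it ibid.} {\bf 85}, 3265 (2000).
\bibitem{paltiel} Y. Paltiel {\it et al.}, Nature {\bf 403}, 398 (2000).
\bibitem{lutke} N. L\"utke-Entrup, B. Pla\c{c}ais, P. Mathieu, and Y. Simon, Phys. Rev. Lett. {\bf 79}, 2538 (1997).
\bibitem{willa} R. Willa, V.B. Geshkenbein, R. Prozorov, and G. Blatter, Phys. Rev. Lett. {\bf 115}, 207001 (2015); R. Willa, V.B. Geshkenbein, and G. Blatter, arXiv:1512.06256; F. Gaggioli, G. Blatter, and V.B. Geshkenbein, arXiv:2111.02431.
\bibitem{os} R.A. Ferrell and R.E. Prange, Phys. Rev. Lett. {\bf 10}, 479 (1963); C.S. Owen and D.J. Scalapino, Phys. Rev. {\bf 164}, 538 (1967).
\bibitem{edge} L.G. Aslamazov and S.V. Lempitskii, Sov. Phys. JETP {\bf 57}, 1291 (1983); M. Benkraouda and J.R. Clem, Phys. Rev. B {\bf 58}, 15103 (1998).
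\bibitem{elis} A.A. Elistratov, D.Yu. Vodolazov, I.L. Maksimov, and J.R. Clem, Phys. Rev. B {\bf 66}, 220506 (2002).
\bibitem{griffith} A.A. Griffith, Phil. Trans. R. Soc. A {\bf 221}, 163 (1921); A.C. Palmer and J.R. Rice, Proc. R. Soc. A {\bf 332}, 527 (1973). See also Y. Ida, J. Geophys. Res. {\bf 77}, 3796 (1972).
\bibitem{campbell} A.M. Campbell, J. Phys. C {\bf 2}, 1492 (1969); {\bf 4}, 3186 (1971); Supercond. Sci. Technol. {\bf 20}, 292 (2007).
\bibitem{middleton} A.A. Middleton, Phys. Rev. Lett. {\bf 68}, 670 (1992).
\bibitem{virial} W.H. Bennett, Phys. Rev. {\bf 45}, 890 (1934); S.I. Pohozaev, Sov. Math. Dokl. {\bf 6}, 1408 (1965).
\bibitem{norris} W.T. Norris, J. Phys. D {\bf 3}, 489 (1970).
\end{thebibliography}

\end{document}
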